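\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ip}[2]{\mathopen{\ll}\, #1 , #2 \,\mathclose{\gg}}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of superdiffusivity]{A short proof of
superdiffusivity for two dimensional lattice gas models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Landim, Ram\'{\i}rez and Yau showed that the viscosity of a two
dimensional stochastic lattice gas grows at least like $\log\log t$,
in the sense of Laplace transforms. We give a short, self-contained
proof. It rests on one explicit test function, which collisions leave
unchanged, and on a Hardy inequality in $\bb Z^4$. The argument also
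determines exactly which components of the diffusion coefficient
diverge.
\end{abstract}

\subjclass[2020]{primary 60K35}

\keywords{Lattice gas, Green-Kubo formula, superdiffusivity, Hardy
inequality}

\maketitle

\section{Introduction}
\label{sec:intro}

A transport coefficient of a fluid is the time integral of a current
correlation function. Since the work of Alder and Wainwright \cite{AW},
such correlations are expected to decay like $t^{-d/2}$, so that a
planar fluid should have infinite viscosity. The predicted rate of
divergence is $(\log t)^{1/2}$ \cite{FNS, WAG}.

The first rigorous results concerned the asymmetric exclusion process.
Landim, Quastel, Salmhofer and Yau \cite{LQSY} proved by resolvent
estimates that it is superdiffusive in $d\le 2$. Yau \cite{Y} found the
rate $(\log t)^{2/3}$ in $d=2$, and Moulard \cite{M} has recently
obtained the exact asymptotics. A model closer to a fluid is the lattice
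gas of Esposito, Marra and Yau \cite{EMY}, which conserves momentum as
well as mass. For this model Landim, Ram\'{\i}rez and Yau \cite{LRY}
proved a lower bound of order $\log\log t$ in $d=2$. Bounds of the same
order were obtained by resolvent methods for occupation times \cite{S},
for diffusions in Gaussian environments \cite{TV}, and for one
dimensional gases at an inflection point of the flux \cite{QV}.

The proof in \cite{LRY} has four stages. The collision operator is
compared with an operator which preserves degrees. The resolvent
equation is truncated at degree three. The hard core is removed, by
adapting a comparison theorem of \cite{LQSY}. Finally, the resulting
operators are estimated in momentum space.

In this paper we prove the theorem without any of these stages. We pair
the resolvent equation with a product of two conserved fields, and make
two observations. First, no transition changes both factors. The action
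of the full generator on the product is therefore read off from the
conservation law, and the collisions drop out. What is left is a sum of
three point terms in which two of the points are neighbors. Second, one
can keep one of these three points fixed and let the other two move in
opposite quadrants. They never meet, so the exclusion rule plays no
role, and the required estimate becomes a Hardy inequality in $\bb Z^4$.
Apart from general facts on the construction of the process, we use only
the decay of the Green function of the simple random walk.

Several ingredients come from earlier work. Lower bounds from test
functions of degree two go back to \cite{LQSY}; see also \cite{QV}. The
idea of working with collision invariants appears in the last step of
\cite{LRY}, and quadratic expressions in conserved quantities are used
to bound transport coefficients in \cite{D, P}. The expansion of Section
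\ref{sec:dual} is the one of \cite{LY, SVY}. The Hardy inequality is
proved by Schur's test, and is a lattice relative of Beckner's
logarithmic uncertainty principle \cite{B}.

\section{The model}
\label{sec:model}

Let $\mc V\subset\bb R^2$ be a finite set of velocities $v=(v_1,v_2)$,
and let $e_1$, $e_2$ be the coordinate vectors. A configuration is a
family of occupation variables $\eta(x,v)\in\{0,1\}$, $x\in\bb Z^2$,
$v\in\mc V$. We write $\nabla_{x,j,v}f$ for the increment of a function
$f$ when $\eta(x,v)$ and $\eta(x+e_j,v)$ are exchanged. Fix $\gamma>0$
such that $\gamma\ge |v_j|/2$ for all $v$ and $j$. The generator is
$\mc L=\mc L^{ex}+\mc L^c$, where, for local $f$,
\begin{align*}
\mc L^{ex} f &\;=\; \sum_{x,j,v} \Big\{ \gamma + \frac{v_j}2\,
[\eta(x,v)-\eta(x+e_j,v)] \Big\}\, \nabla_{x,j,v} f \;, \\
\mc L^{c} f &\;=\; \sum_{x}\sum_{q\in\mc Q}
\eta(x,v)\,\eta(x,w)\,[1-\eta(x,v')]\,[1-\eta(x,w')]\,
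[f(\eta^{x,q})-f(\eta)]\;.
\end{align*}
Here $\mc Q$ is a set of quadruples $q=(v,w,v',w')$ of distinct
velocities with $v+w=v'+w'$, invariant under
$q\mapsto (v',w',v,w)$. The configuration $\eta^{x,q}$ is obtained by
giving the velocities $v'$, $w'$ to the two particles at $x$ which had
velocities $v$, $w$.

Throughout, $C$ denotes a finite constant which may change from line to
line. It may depend on the model and on the vectors $\theta$, $r$ fixed
below, but never on $\lambda$. We set $\bb N=\{0,1,\dots\}$ and
$\jb z=2+|z|$, where $|z|$ is the Euclidean norm.

\subsection{The invariant state}
As in \cite{LRY}, we work at zero chemical potential, that is, under the
Bernoulli product measure $\mu$ of density $1/2$. Expectation and
covariance under $\mu$ are written $E[\,\cdot\,]$ and
$E[\,\cdot\,;\cdot\,]$, and $\xi(x,v)=\eta(x,v)-1/2$. This measure is
invariant. The operator $\mc L^c$ is symmetric and nonpositive, and the
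adjoint $\mc L^*$ is obtained by changing the sign of $v_j$ in the rates
of $\mc L^{ex}$. The symmetric part of $\mc L$ is thus $\mc S+\mc L^c$,
where $\mc S=\gamma\sum_{x,j,v}\nabla_{x,j,v}$.

Let $\tau_x$ denote the translations, with $\tau_x\xi(0,v)=\xi(x,v)$,
and put
$$
\ip fg \;=\; \sum_{x\in\bb Z^2} E[f;\tau_x g]\;, \qquad
\Vert f\Vert^2 \;=\; \ip ff\;.
$$
Let $\mc H$ be the Hilbert space generated by the local functions for
this product. In $\mc H$ constants vanish and $\tau_x f=f$.

We use the standard fact that $e^{t\mc L}$ is a strongly continuous
contraction semigroup on $\mc H$ and that the local functions are a core
for its generator. Let us recall why. The rates are bounded and of
finite range. Hence, for local $f$ and locally uniformly in $t$, the
function $e^{t\mc L}f$ is within $O(e^{-\ell})$, in the uniform norm, of
a function of the variables in $[-\ell,\ell]^2$
\cite[Theorem I.3.9]{Li}. Any function $h$ of these variables satisfies
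$\Vert h\Vert+\Vert\mc Lh\Vert\le C\ell^3\Vert h\Vert_\infty$, so
$e^{t\mc L}f$ is a limit of local functions in the graph norm.
Contractivity is inherited from $L^2(\mu)$, because $\Vert f\Vert^2$ is
the variance per site of $\sum_x\tau_xf$. The span of the functions
$e^{t\mc L}f$ is dense and invariant under the semigroup, and is
therefore a core \cite[Proposition 1.3.3]{EK}.

\subsection{Conservation laws}
For an affine function $\psi$ on $\bb R^2$, let
$$
I^\psi_x \;=\; \sum_{v\in\mc V}\psi(v)\,\xi(x,v)\;.
$$
These are the centered linear combinations of the mass and the momentum
at $x$, and collisions do not change them. The net rate at which
particles of velocity $v$ jump from $0$ to $e_j$ is
$\gamma[\xi(0,v)-\xi(e_j,v)]+v_j[1/4-\xi(0,v)\xi(e_j,v)]$. Consequently,
\begin{equation}
\label{eq:cons}
\mc L I^\psi_x \;=\; \sum_{j=1}^2 (\tau_x-\tau_{x-e_j})J_j^{\psi,+}\;,
\qquad
\mc L^* I^\psi_x \;=\; \sum_{j=1}^2 (\tau_x-\tau_{x-e_j})J_j^{\psi,-}\;,
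\end{equation}
where
\begin{equation}
\label{eq:J}
J_j^{\psi,\pm} \;=\; \sum_{v\in\mc V}\psi(v)\Big\{
\gamma\,[\xi(e_j,v)-\xi(0,v)] \;\pm\; v_j\,\xi(0,v)\,\xi(e_j,v)\Big\}\;.
\end{equation}

\subsection{Green-Kubo formula}
Fix $\theta\in\bb R^2$ and $r=(r_0,r_1,r_2)\in\bb R^3$. From now on,
$$
\phi(v)\;=\;\theta\cdot v\;,\qquad \psi(v)\;=\;r_0+r_1v_1+r_2v_2\;.
$$
The diffusion coefficient of the quantity $I^\psi$ in the direction
$\theta$ is
$$
D_{\theta,r}(t)\;=\;\frac{M(t)}{2\kappa t}\;,\qquad
M(t)\;=\;\sum_{x\in\bb Z^2}(\theta\cdot x)^2\,
E\big[e^{t\mc L}I^\psi_x\,;I^\psi_0\big]\;.
$$
In \cite{LRY} the covariance matrix of mass and momentum is assumed to
be $\kappa$ times the identity. We do not need this, and $\kappa>0$ is
only a normalization. Let
$$
\sigma\;=\;\sum_{j,v}\theta_j\,v_j\,\psi(v)\,\xi(0,v)\,\xi(e_j,v)\;,
$$
so that $\sum_j\theta_jJ_j^{\psi,\pm}=\pm\sigma$ in $\mc H$. We have
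$M(0)=0$, and \eqref{eq:cons} gives $M'(0)=2a$ with
$a=\gamma|\theta|^2E[(I_0^\psi)^2]$. By \eqref{eq:cons} and two
summations by parts,
$$
M''(t)\;=\;\sum_x(\theta\cdot x)^2\,
E\big[e^{t\mc L}\mc LI^\psi_x\,;\mc L^*I^\psi_0\big]
\;=\;2\ip{\sigma}{e^{t\mc L}\sigma}\;.
$$
Integrating twice yields the Green-Kubo formula for $D_{\theta,r}$ used
in \cite{LRY}. Its Laplace transform is
\begin{equation}
\label{eq:GK}
\int_0^\infty e^{-\lambda t}\,tD_{\theta,r}(t)\,dt
\;=\;\frac{a+R(\lambda)}{\kappa\lambda^2}\;,\qquad
R(\lambda)\;=\;\ip{\sigma}{(\lambda-\mc L)^{-1}\sigma}\;.
\end{equation}

The behavior of this integral is decided by the number
$$
m(\theta,r)\;=\;\sum_{v\in\mc V}\phi(v)^2\,\psi(v)^2\;.
$$

\begin{theorem}
\label{th:main}
If $m(\theta,r)>0$, there is a constant $C_0=C_0(\theta,r)>0$ such that
\begin{equation}
\label{eq:main}
\int_0^\infty e^{-\lambda t}\,tD_{\theta,r}(t)\,dt
\;\ge\;C_0\,\lambda^{-2}\log\log\lambda^{-1}
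\end{equation}
for all small $\lambda>0$. If $m(\theta,r)=0$, the integral is at most
$C\lambda^{-2}$ for all $\lambda>0$.
\end{theorem}

For nonzero $\theta$ and $r$, the number $m(\theta,r)$ can vanish only
if $\mc V$ is contained in the union of two lines. For every other
velocity set, for instance a square grid with at least three points on
each side, \eqref{eq:main} holds for all nonzero $\theta$ and $r$. This
is the statement of Theorem 2.1 in \cite{LRY}.

The condition $m(\theta,r)>0$ is not mentioned there, but it cannot be
omitted. Take $\mc V=\{\pm\sqrt2\,e_1,\pm\sqrt2\,e_2\}$ or
$\mc V=\{-1,1\}^2$, with head-on collisions. Both models satisfy the
hypotheses of \cite{LRY} with $\kappa=1$. In the first, $\sigma$ is
identically zero for $\theta=e_1$, $r=(0,0,1)$. In the second,
$m(\theta,r)=0$ for $\theta=(1,1)$, $r=(0,1,-1)$. Theorem \ref{th:main}
thus gives \eqref{eq:main} in every case in which it is true.

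By \eqref{eq:GK}, it is enough to prove the following lemma.

\begin{lemma}
\label{lem:res}
If $m(\theta,r)>0$, then
$R(\lambda)\ge C^{-1}\log\log\lambda^{-1}$ for all small $\lambda>0$.
If $m(\theta,r)=0$, then $R(\lambda)\le C$ for all $\lambda>0$.
\end{lemma}

\section{Dual representation}
\label{sec:dual}

The functions $\Psi_A=\prod_{(x,v)\in A}2\xi(x,v)$, indexed by the
finite subsets $A$ of $\bb Z^2\times\mc V$, are an orthonormal basis of
$L^2(\mu)$. To a local function $u$ we associate the coefficients
$$
U(A)\;=\;\ip{u}{\Psi_A}\;.
$$
The function $U$ is invariant under translations and vanishes on sets of
large diameter.

Call two sets \emph{adjacent} if one is obtained from the other by
moving a point $(x,v)$ to a vacant point $(x\pm e_j,v)$. Let $\mc D(U)$
be the sum of $[U(A)-U(A')]^2$ over the unordered pairs $\{A,A'\}$ of
adjacent sets, where pairs which differ by a translation are counted
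once. This quantity is unchanged when an isometry of $\bb Z^2$ is
applied to the positions, the velocities being kept as labels. Each pair
has exactly one translate in which the move takes place between $0$ and
some $e_j$, so that
\begin{equation}
\label{eq:D}
\mc D(U)\;=\;\sum_{j,v}\sum_B
\big[U(B\cup\{(0,v)\})-U(B\cup\{(e_j,v)\})\big]^2\;.
\end{equation}
Here $B$ runs over the finite sets containing neither $(0,v)$ nor
$(e_j,v)$.

\begin{lemma}
\label{lem:dir}
For every local function $u$ and every $\lambda>0$,
$$
\ip{u}{(\lambda-\mc L)u}\;\ge\;\lambda\Vert u\Vert^2+\gamma\,\mc D(U)\;.
$$
\end{lemma}

\begin{proof}
Since $\mc L^c$ is nonpositive,
$$
\ip{u}{-\mc Lu}\;\ge\;\ip{u}{-\mc Su}\;=\;\frac\gamma2\sum_{j,v}
E\Big[\Big(\sum_x\nabla_{0,j,v}\tau_xu\Big)^2\Big]\;.
$$
For nonempty $A$, the coefficient of $\Psi_A$ in $\sum_x\tau_xu$ is
$U(A)$. Hence, with $\alpha=(0,v)$ and $\beta=(e_j,v)$,
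$$
\sum_x\nabla_{0,j,v}\tau_xu\;=\;\sum_B
\big[U(B\cup\{\alpha\})-U(B\cup\{\beta\})\big]\,
\big(\Psi_{B\cup\{\beta\}}-\Psi_{B\cup\{\alpha\}}\big)\;.
$$
Both sums are finite. The lemma follows from orthonormality and
\eqref{eq:D}.
\end{proof}

\section{The three point estimate}
\label{sec:three}

We start with a Hardy inequality. For a finitely supported function $V$
on $\bb Z^4=\bb Z^2\times\bb Z^2$, let $\mc E(V)$ be the sum of the
squared increments of $V$ along the edges of $\bb Z^4$. This is the
quadratic form of $-\Delta$, where $\Delta$ is the lattice Laplacian.

\begin{lemma}
\label{lem:hardy}
For every finitely supported $V:\bb Z^2\times\bb Z^2\to\bb R$,
$$
\sum_{z\in\bb Z^2}\frac{V(0,z)^2}{\log\jb z}\;\le\;C\,\mc E(V)\;.
$$
\end{lemma}

\begin{proof}
The kernel $G$ of $(-\Delta)^{-1}$ is a multiple of the Green function
of the simple random walk on $\bb Z^4$, and so
$0\le G(x)\le C\jb x^{-2}$ \cite[Theorem 1.5.4]{La}. For finitely
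supported $h:\bb Z^2\to\bb R$, the Schwarz inequality for $\mc E$ gives
$$
\Big(\sum_zh(z)V(0,z)\Big)^2\;\le\;
\mc E(V)\sum_{z,z'}h(z)\,h(z')\,G(0,z-z')\;.
$$
Since $2|h(z)h(z')|\le h(z)^2\jb z/\jb{z'}+h(z')^2\jb{z'}/\jb z$, the
double sum is at most
$$
C\sum_zh(z)^2\sum_{z'}\frac{\jb z}{\jb{z'}\,\jb{z-z'}^2}\;.
$$
Put $n=\jb z$, and split the inner sum according to whether
$\jb{z'}<n/2$, $n/2\le\jb{z'}\le2n$ or $\jb{z'}>2n$. It is bounded by
$$
\frac4n\sum_{\jb{z'}<n/2}\frac1{\jb{z'}}
\;+\;2\sum_{|y|\le3n}\frac1{\jb y^2}
\;+\;4n\sum_{\jb{z'}>2n}\frac1{\jb{z'}^3}\;\le\;C\log n\;,
$$
all sums being over $\bb Z^2$. The double sum is therefore at most
$C\sum_zh(z)^2\log\jb z$. To conclude, take $h(z)=V(0,z)/\log\jb z$.
\end{proof}

We now apply this inequality to the product of a current and an
occupation variable.

\begin{lemma}
\label{lem:three}
Let $j\in\{1,2\}$, $w\in\mc V$, and let $J$ be $J_j^{\phi,-}$ or
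$J_j^{\psi,-}$. For every local function $u$,
$$
\sum_{z\ne0,e_j}\frac{\ip{u}{J\,\xi(z,w)}^2}{\log\jb z}
\;\le\;C\,\mc D(U)\;.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $\ip{u}{J\xi(z,w)}$ is a linear combination, with
coefficients independent of $z$, of the numbers
$$
U(\{(0,v),(z,w)\})-U(\{(e_j,v),(z,w)\})\quad\text{and}\quad
U(\{(0,v),(e_j,v),(z,w)\})\;,
$$
where $v\in\mc V$. As $z$ varies, the squares of the differences are
distinct terms of \eqref{eq:D}. It remains to show that, for each $v$,
\begin{equation}
\label{eq:three}
\sum_{z\ne0,e_j}\frac{U(\{(0,v),(e_j,v),(z,w)\})^2}{\log\jb z}
\;\le\;C\,\mc D(U)\;.
\end{equation}

The reflections $x_j\mapsto1-x_j$ and $x_k\mapsto-x_k$, $k\neq j$,
preserve the pair $\{0,e_j\}$ and the form $\mc D$. By means of them,
any $z\ne0,e_j$ can be brought into $-\bb N^2\setminus\{0\}$ without
increasing $|z|$. This set is the union of the quadrants $-e_1-\bb N^2$
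and $-e_2-\bb N^2$. It therefore suffices to prove \eqref{eq:three}, for
all $u$, with the sum restricted to one quadrant $-e_i-\bb N^2$.

For $y,z\in\bb N^2$, let
$$
A(y,z)\;=\;\{(-e_i-z,w),\,(0,v),\,(e_j+y,v)\}\;,\qquad
V(y,z)\;=\;U(A(y,z))\;.
$$
The function $x_1+x_2$ is negative at the first position, zero at the
second and positive at the third. Hence the three positions are
distinct. Moreover, the middle one is always the origin, so no two of
the sets $A(y,z)$ are translates of each other. Neighboring points of
$\bb N^4$ give adjacent sets. It follows that the squared increments of
$V$ along the edges of $\bb N^4$ are distinct terms of $\mc D(U)$.

Extend $V$ to $\bb Z^4$ as an even function of each coordinate. The
extension is finitely supported and $\mc E(V)\le16\,\mc D(U)$. Since
$\jb{e_i+z}\ge\jb z$ for $z\in\bb N^2$, the restricted sum is at most
$\sum_zV(0,z)^2/\log\jb z$, and Lemma \ref{lem:hardy} applies.
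\end{proof}

\section{The test function}
\label{sec:test}

Let $g:\bb Z^2\to\bb R$ be finitely supported, with $g(-z)=g(z)$ and
$g(e_1)=g(e_2)=g(0)$. Our test function is
$$
f\;=\;I_0^\phi\,\sum_{z\in\bb Z^2}g(z)\,I_z^\psi\;.
$$
Write $\partial_jg(z)=g(z)-g(z-e_j)$, and let
$$
\mc C_\lambda(g)\;=\;\lambda\sum_zg(z)^2
\;+\;\sum_{j,z}[\partial_jg(z)]^2\,\log\jb z\;.
$$

\begin{lemma}
\label{lem:test}
For every local function $u$ and every $\lambda>0$,
$$
\ip{(\lambda-\mc L)u}{f}^2\;\le\;
C\,\mc C_\lambda(g)\,\ip{u}{(\lambda-\mc L)u}\;,
$$
where $C$ does not depend on $g$ or $u$.
\end{lemma}

\begin{proof}
No transition changes both factors of $f$. Indeed, a collision changes
neither. A jump which changes $I_0^\phi$ takes place between the origin
and one of its neighbors, and it leaves the second factor unchanged
because $g(\pm e_j)=g(0)$. The Leibniz rule therefore holds exactly:
$$
\mc L^*f\;=\;\sum_zg(z)\big\{I_z^\psi\,\mc L^*I_0^\phi
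\;+\;I_0^\phi\,\mc L^*I_z^\psi\big\}\;.
$$
In $\mc H$ we may translate the second term by $-z$. Since $g$ is even,
the second sum becomes the first one with $\phi$ and $\psi$
interchanged. Now insert \eqref{eq:cons}, and use that
$I_z\,\tau_{-e_j}J=I_{z+e_j}\,J$ in $\mc H$. This gives
$$
\mc L^*f\;=\;\sum_{j,z}\partial_jg(z)\,
\big\{J_j^{\phi,-}I_z^\psi+J_j^{\psi,-}I_z^\phi\big\}
\qquad\text{in }\mc H\;.
$$
The coefficient $\partial_jg(z)$ vanishes at $z=0$ and at $z=e_j$. By
the Schwarz inequality and Lemma \ref{lem:three},
$$
\ip{u}{\mc L^*f}^2\;\le\;C\,\mc C_\lambda(g)\,\mc D(U)\;.
$$

By independence, $I_0^\phi I_z^\psi$ and $I_0^\phi I_{z'}^\psi$ are
orthogonal in $\mc H$ unless $z'=\pm z$, and their norms are bounded
uniformly in $z$. Hence
$\lambda\Vert f\Vert^2\le C\,\mc C_\lambda(g)$. Altogether,
$$
\ip{(\lambda-\mc L)u}{f}^2\;\le\;
2\lambda^2\Vert u\Vert^2\Vert f\Vert^2+2\ip{u}{\mc L^*f}^2
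\;\le\;C\,\mc C_\lambda(g)\big\{\lambda\Vert u\Vert^2+\mc D(U)\big\}\;,
$$
and we conclude by Lemma \ref{lem:dir}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Since the local functions are a core, Lemma \ref{lem:test} extends to
$u_\lambda=(\lambda-\mc L)^{-1}\sigma$, for which it reads
$\ip\sigma f^2\le C\,\mc C_\lambda(g)R(\lambda)$. Only the terms
$z=\pm e_j$ of $f$ contribute to $\ip{\xi(0,v)\xi(e_j,v)}{f}$, and each
contributes $g(0)\phi(v)\psi(v)/16$. As $\sum_j\theta_jv_j=\phi(v)$, we
get $\ip\sigma f=m(\theta,r)\,g(0)/8$. Therefore
\begin{equation}
\label{eq:cap}
m(\theta,r)^2\,g(0)^2\;\le\;C\,\mc C_\lambda(g)\,R(\lambda)\;.
\end{equation}

For small $\lambda$, let $N=\lambda^{-1/4}$ and choose
$$
g(z)\;=\;\big[\log\log N-\log\log\max\{|z|,3\}\big]_+\;.
$$
This function is even, is constant on $\{|z|\le3\}$, vanishes for
$|z|\ge N$, and satisfies $|\partial_jg(z)|\le C/(\jb z\log\jb z)$. Thus
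$$
\mc C_\lambda(g)\;\le\;C\lambda N^2(\log\log N)^2
\;+\;C\sum_{|z|\le N+1}\frac1{\jb z^2\log\jb z}
\;\le\;C\log\log N\;.
$$
On the other hand, $g(0)\ge\frac12\log\log N$. If $m(\theta,r)>0$, then
\eqref{eq:cap} gives $R(\lambda)\ge C^{-1}\log\log N$, which proves the
first assertion.

Suppose now that $m(\theta,r)=0$, that is,
$\psi(v)\theta_2v_2=-\psi(v)\theta_1v_1$ for all $v\in\mc V$. For local
$u$ we then have
$$
\ip u\sigma\;=\;\frac14\sum_{v\in\mc V}\psi(v)\,\theta_1v_1
\big[U(\{(0,v),(e_1,v)\})-U(\{(0,v),(e_2,v)\})\big]\;.
$$
Both sets in the bracket are adjacent to $\{(0,v),(e_1+e_2,v)\}$. Hence,
by Lemma \ref{lem:dir},
$\ip u\sigma^2\le C\,\mc D(U)\le C\ip{u}{(\lambda-\mc L)u}$. Passing to
$u_\lambda$ as before, we obtain $R(\lambda)^2\le CR(\lambda)$, which is
the second assertion.
\end{proof}

Inequality \eqref{eq:cap} explains the rate. Apart from the term
containing $\lambda$, the quantity $\mc C_\lambda(g)$ is the energy of
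$g$ in the electrical network on $\bb Z^2$ whose edges at $z$ have
conductance $\log\jb z$. This network is recurrent, and its resistance
from the origin to distance $N$ is of order
$\sum_{2\le n\le N}(n\log n)^{-1}\sim\log\log N$. The argument does not
reach the predicted rate $(\log t)^{1/2}$. On the other hand, it uses
nothing about the collisions except that they are reversible and
conserve mass and momentum at each site. In particular, the constants in
Theorem \ref{th:main} do not depend on $\mc Q$, and they remain the same
if $\mc L^c$ is multiplied by any nonnegative number.

\end{document}
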